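\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\cE}{\mathcal{E}}

\title{Mask-Conditional Conformal Inference for Dyadic Data:\\ The Effective Sample Size of an Arbitrary Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a missing entry of a jointly exchangeable array can be predicted, in finite samples, from an arbitrary fixed set of observed entries. This pattern need not have any symmetry. The answer is governed by one integer $N$, given by a minimum-cut formula, which replaces the $n+1$ of ordinary conformal prediction. The test score is among the $r$ largest with probability at most $32r/N$, while no method can return a bounded prediction set at a miscoverage level below $1/(64N)$. We also construct valid $p$-values that lose no constant factor, and we find the threshold for simultaneous coverage of any group of missing entries up to logarithmic factors. Finally, we show that conformal $p$-values for arrays can fail to be positively dependent, so that the Benjamini--Hochberg procedure loses control of the false discovery rate. We give a modification that controls this rate for every pattern and every test set, and that keeps the power of the original procedure unless the candidate links concentrate on a few nodes.
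\end{abstract}

\section{Introduction}

In dyadic regression, a response $Y_{ij}$ is attached to each pair of nodes, and only some of the responses are seen. The observed pairs form a graph $G$, which we call the pattern. It may come from a survey design, from the order in which nodes arrived, or from the merging of several databases. The analyst knows $G$ and wants a prediction set for a particular pair $e\notin G$. A guarantee for this pair and this pattern is more useful than one that averages over patterns that did not occur.

The natural assumption on the data is joint exchangeability, or invariance under relabeling of the nodes. \citet{lunde2026} proved that conformal prediction is valid under this assumption when the sampling mechanism shares the invariance. Their argument needs symmetries that carry the test pair to every calibration pair while preserving the law of the mask. A fixed pattern usually has no symmetries at all. Accordingly, they obtain mask-conditional guarantees only in special cases. They also leave open simultaneous coverage, positive dependence of the $p$-values, and control of the false discovery rate (FDR).

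One can restore symmetry by keeping only a row or a matching of $G$. On $n$ nodes this leaves fewer than $n$ scores out of as many as $\binom n2$, and no $p$-value can fall below $1/n$. The loss is serious for multiple testing, where small $p$-values are essential. Using all the scores, on the other hand, can be badly invalid. This raises a basic question: how many observations is a pattern worth?

We answer this question for every pattern. We define an effective sample size $N(G,e)$ by an explicit minimization over two sets of nodes. Let $\alpha^*(G,e)$ be the infimum of the miscoverage levels at which some distribution-free method gives a bounded prediction set for $Y_e$. Our main result is that
\begin{align}\label{eq-main}
\frac{1}{64\,N(G,e)}\ \le\ \alpha^*(G,e)\ \le\ \frac{32}{N(G,e)} .
\end{align}
The upper bound comes from a rank inequality that holds for every jointly exchangeable array. The lower bound applies to all methods, conformal or not. For a regular pattern, $N=|G|+1$, so every observed entry counts even when $G$ has no automorphisms. In general $N$ can be far smaller than the number of observed entries, and far larger than the size of any row or matching.

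The same relabeling technique gives three further results. Section~\ref{sec-exact} constructs $p$-values that are exactly valid and asymptotically lose nothing. These allow a second layer of missingness that depends on the data. Section~\ref{sec-group} treats simultaneous coverage. Section~\ref{sec-fdr} shows that positive dependence fails, and gives a link prediction procedure with finite-sample FDR control under any pattern. All proofs are in the Appendix.

\section{Related Work}

\subsection{Conformal Prediction Under Symmetry}

Conformal prediction \citep{vovk2005} has been extended to network-assisted regression \citep{lunde2025} and to general group actions \citep{dobriban2025}. The closest result to ours is Theorem 5.1 of \citet{lunde2026}, which gives superuniformity when the scores and the inclusion indicators are jointly invariant under a transitive group. Their second proof averages over the positions that the test point could occupy, and we use this device throughout. The new difficulty is that moving the test pair changes which entries are observed. \citet{barber2023} bound the effect of such swaps by total variation distances, which can equal one here.

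For grouped data, \citet{dunn2023} and \citet{lee2023} give prediction sets for a new group, and \citet{mallick2026} also use initial observations from that group. In those problems each observation belongs to one group, whereas a dyad belongs to two nodes. For two-way clustered data, \citet{guo2026} recover symmetry by extracting fully observed bicliques, and \citet{hounyo2026} work with matchings. We do not need to extract a symmetric subgraph.

\subsection{Matrix Prediction and Link Prediction}

\citet{gui2023} and \citet{liang2026} treat the matrix as fixed and the mask as random, with known or estimated sampling probabilities. Their guarantees average over the mask. \citet{shao2023} study exchangeable matrices with a mask that may depend on the data in any way. They show that a missing fraction $\alpha$ then forces trivial prediction sets, so some restriction on this dependence is needed. We take the pattern to be independent of the data and leave its shape unrestricted.

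For link prediction, \citet{marandon2024} applies the Benjamini--Hochberg (BH) procedure to conformal $p$-values. \citet{blanchard2024} prove that this controls the FDR when all non-links are sampled independently at a common rate. \citet{du2025} allow an arbitrary independent mask, as we do. They calibrate within rows and combine the rows through e-values. Their predictions may depend on the pattern in a controlled way, which ours may not, but their $p$-values are at least $1/n$. Our procedure pools all observed pairs.

\section{Problem Setup}

\subsection{Jointly Exchangeable Scores and Fixed Patterns}

All arrays are symmetric and indexed by the two-element subsets of $[n]$, called pairs. A graph is identified with its set of pairs, and $\partial_G(i)$ is the set of neighbors of $i$ in $G$. For an array $W$ and a permutation $\sigma$, write $W^\sigma_{ij}=W_{\sigma(i)\sigma(j)}$.

Node covariates $X_i$ and edge covariates $E_{ij}$ are observed everywhere. The response $Y_f$ is observed for $f\in G$. Each pair has a nonconformity score $S_{ij}=s_{ij}(Y_{ij})$, where the function $s_{ij}$ is known to the analyst.

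\begin{assumption}[Exchangeable Scores, Fixed Pattern]\label{as-1}
The pattern and the test pairs are not random, and $S^\sigma\stackrel d=S$ for every permutation $\sigma$ of $[n]$.
\end{assumption}

A random pattern that is independent of the data is handled by conditioning on it. Our guarantees are therefore mask-conditional in the sense of \citet{zaffran2023}. The scores are jointly exchangeable if the data are and $s_{ij}(y)=|y-\hat\mu(X_i,X_j,E_{ij})|$, where the symmetric model $\hat\mu$ is pretrained or fitted on nodes outside $[n]$. Equivariant network statistics of fully observed side information may be used as covariates.

Our lower bounds hold within a smaller class. In a \emph{latent variable model}, the nodes carry i.i.d.\ variables $\xi_i$ that include $X_i$. Given these, the variables $(Y_{ij},E_{ij})$ are independent, with laws given by a symmetric kernel evaluated at $(\xi_i,\xi_j)$. A \emph{method} is any possibly randomized map from the covariates and $(Y_f)_{f\in G}$ to prediction sets. It is \emph{valid at level $\alpha$} if it has coverage at least $1-\alpha$ under every latent variable model.

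\subsection{The Effective Sample Size}

Fix a test pair $e=\{k,l\}\notin G$. Let $a=|\partial_G(k)|$ and $b=|\partial_G(l)|$. Let $I=[n]\setminus e$, and let $G_0$ consist of the pairs of $G$ inside $I$. For $A,B\subseteq I$, let $u(A,B)$ be the number of pairs in $G_0$ that can be written as $\{i,j\}$ with $i\notin A$ and $j\notin B$. Define
\begin{align*}
\Phi(A,B)&=(|A|+1)(|B|+1)+a(|A|+1)+b(|B|+1)+u(A,B),\\
N(G,e)&=\min_{A,B\subseteq I}\Phi(A,B).
\end{align*}
We write $N$ when the arguments are clear, and we often use the expansion
\begin{align}\label{eq-expand}
\Phi(A,B)=1+a+b+(a+1)|A|+(b+1)|B|+|A||B|+u(A,B).
\end{align}
Thus $1+a+b\le N\le |G|+1$, and $N$ is nondecreasing in $G$.

To interpret the formula, suppose that extreme responses occur only between two rare types of node. They can escape notice if no node of $A$ has the first type and no node of $B$ has the second. The chance that $k$ and $l$ have these types is then of order $1/\{(|A|+1)(|B|+1)\}$. The remaining terms count the other ways in which such responses could be seen.

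\begin{example}[Regular Patterns]\label{ex-regular}
Suppose that all degrees in $G_0$ are at most $\min(a,b)+1$, as happens when $G\cup\{e\}$ is regular. Then $u(A,B)\ge |G_0|-(a+1)|A|-(b+1)|B|$, and \eqref{eq-expand} gives $N=|G|+1$.
\end{example}

\begin{example}[Cold Start]
Suppose that all pairs inside $I$ are observed and $a\le b$. The choice $A=I$, $B=\emptyset$ gives $N\le n(a+2)$. Conversely, either $A$ or $B$ contains a quarter of $I$, or $u(A,B)$ is of order $n^2$. Hence $N\asymp n(a+1)$. Each observed link of the less observed endpoint is worth about $n$ calibration points.
\end{example}

\begin{example}[Egocentric Sampling]
Suppose that $h$ nodes, the egos, report on every other node of $I$, and that nothing else is observed. Taking both $A$ and $B$ to be the egos gives $\Phi=(h+1)^2$. If either set omits an ego, then $\Phi\ge n-1-h$. So $N=(h+1)^2$ for large $n$. The pattern has about $nh$ entries, and its largest matching has $h$.
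\end{example}

\section{Conformal Prediction for a Missing Element}

\subsection{The Rank Inequality and Its Converse}

Define $\rk_G(e)=1+\#\{f\in G: S_f\ge S_e\}$. Prediction sets are formed as usual, by substituting $s_e(y)$ for $S_e$.

\begin{theorem}[Rank Inequality for Arbitrary Patterns]\label{thm-rank}
Suppose that Assumption~\ref{as-1} holds. Then, for every integer $r\ge1$,
\begin{align*}
P(\rk_G(e)\le r)\le\frac{12r+20}{N}\le\frac{32r}{N}.
\end{align*}
Consequently, $\widehat C_e=\{y: 32\,\rk_G(e)/N>\alpha\}$ satisfies $P(Y_e\in\widehat C_e)\ge1-\alpha$.
\end{theorem}

The proof builds sets $A$ and $B$ from the data. Roughly, $A$ contains the nodes whose rows would hold many large scores if node $k$ took their place, and $B$ is defined likewise from $l$. The inequality $N\le\Phi(A,B)$ holds for every realization. Relabeling shows that each term of $\Phi(A,B)$ has expectation $O(r)$ on the event $\{\rk_G(e)\le r\}$.

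\begin{theorem}[Lower Bound for All Methods]\label{thm-lower}
Let $\widehat C_e$ be any method that is valid at level $\alpha$. Then, under every latent variable model and for every $y\in\mathbb R$,
\begin{align*}
P(y\notin\widehat C_e)\le 64\,\alpha N .
\end{align*}
In particular, the expected length of $\widehat C_e$ is infinite if $\alpha<1/(64N)$.
\end{theorem}

This bound holds under each model, however benign, and not only under a worst case. Together the theorems also determine how far ordinary conformal prediction can fail.

\begin{corollary}\label{cor-main}
Let $\alpha^*(G,e)$ be the infimum of the levels at which some valid method returns an almost surely bounded set. Then \eqref{eq-main} holds. Moreover, the ordinary conformal $p$-value $\Pi=\rk_G(e)/(|G|+1)$ satisfies
\begin{align*}
\frac{|G|+1}{64N}\le\sup_{P}\ \sup_{0<t\le1}\frac{P(\Pi\le t)}{t}\le\frac{32(|G|+1)}{N},
\end{align*}
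where the first supremum is over jointly exchangeable score arrays.
\end{corollary}

\subsection{Width and Computation}

The set in Theorem~\ref{thm-rank} is wide when $|G|$ is much larger than $N$. This can be repaired by calibrating on part of the pattern.

\begin{proposition}[Sparse Subpatterns]\label{prop-sparse}
For any integer $D\ge1$, at most $\log_2(2D)$ greedy passes through $G$ produce one of the following:
\begin{enumerate}
\item[(a)] sets $A,B$ with $\Phi(A,B)<70D$;
\item[(b)] a subpattern $G'\subseteq G$ with $N(G',e)>D$ and $|G'|\le7D\log_2(2D)$.
\end{enumerate}
\end{proposition}

Hence $N$ can be computed up to a constant factor in polynomial time. Now take $D=\lceil32/\alpha\rceil$ and suppose that $N\ge70D$. By Theorem~\ref{thm-rank}, the threshold $\hat q=\max_{f\in G'}S_f$ has coverage at least $1-\alpha$. By a union bound,
\begin{align*}
P(\hat q>t)\le7D\log_2(2D)\,P(S_e>t)\qquad\text{for every }t.
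\end{align*}
So once $\alpha N$ exceeds a universal constant, there is a valid set that, with probability at least $0.9$, is no wider than the oracle set at a level of order $\alpha/\log(2/\alpha)$. This holds for every pattern and every distribution.

\subsection{Removing the Constant}\label{sec-exact}

We next construct $p$-values that lose no constant factor. We also allow a second mask $M$, which may depend on the responses. A pair $f$ is now observed if $f\in G$ and $M_f=1$. As in the results of \citet{lunde2026} on sampled elements, coverage is conditional on $M_e=1$. Taking $M\equiv1$ recovers the previous setting.

Call $H\subseteq G_0$ \emph{dominated} if each of its pairs can be written as $\{i,j\}$ with $\deg_H(i)\le a+1$ and $\deg_H(j)\le b+1$. In Example~\ref{ex-regular}, $G_0$ itself is dominated. Fix a dominated $H$, chosen from the pattern alone, with $m=|H|\ge1$. Let
\begin{align*}
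Q_H=\sum_{f\in H}M_f\one(S_f\ge S_e),\qquad Q_k=\sum_{v\in\partial_G(k)}M_{kv}\one(S_{kv}\ge S_e),
\end{align*}
and define $Q_l$ in the same way as $Q_k$. Put
\begin{align*}
\hat m=1+\min_{f\in H}\ \sum_{f'\in H:\,f'\cap f=\emptyset}M_{f'},\qquad g(x)=x+2\sqrt{x\log m}+2\log m,
\end{align*}
and define
\begin{align*}
\Pi_e^H=\frac{1+Q_H+g(Q_k)+g(Q_l)}{\hat m}+\frac2m .
\end{align*}
This is the usual conformal $p$-value, with a correction applied to the two rows that meet the test pair.

\begin{theorem}[Finite-Sample Validity on Dominated Subpatterns]\label{thm-exact}
Suppose that $G$ and $e$ are fixed, $(S,M)$ is jointly exchangeable, and $P(M_e=1)>0$. Then, for every $\alpha\in[0,1]$,
\begin{align*}
P(\Pi_e^H\le\alpha\mid M_e=1)\le\alpha .
\end{align*}
Consequently, $\widehat C_e^H=\{y:\Pi_e^H>\alpha\}$ has coverage at least $1-\alpha$ given $M_e=1$.
\end{theorem}

\begin{proposition}[Efficiency]\label{prop-efficiency}
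\begin{enumerate}
\item[(a)] Every pattern has a dominated subgraph whose size $m$ satisfies
\begin{align*}
N\le1+a+b+12m+\frac{16m^2}{(a+1)(b+1)} .
\end{align*}
\item[(b)] Consider a sequence of problems in which $M\equiv1$, the scores follow latent variable models, $\alpha m/\log(2m)\to\infty$, and $(a+b+1)/m\to0$. Suppose that, for fixed $\epsilon>0$ and $K<\infty$, the thresholds $t$ satisfy
\begin{align*}
P(S_{12}>t)\le(1-\epsilon)\alpha,\qquad P(S_{12}>t,\,S_{13}>t)\le K\alpha^2 .
\end{align*}
Then $P(\widehat C_e^H\subseteq\{y:s_e(y)\le t\})\to1$.
\end{enumerate}
\end{proposition}

The condition involving $K$ says that large scores do not concentrate on a vanishing fraction of the nodes. It holds automatically when $\alpha$ is fixed.

Suppose that the endpoints are well observed, in the sense that $N=O((a+1)(b+1))$. Part (a) then gives $m+a+b+1\gtrsim N$. If $a+b+1=o(m)$, part (b) applies as soon as $\alpha N\gg\log N$. If instead $a+b+1\gtrsim m$, one of the two rows is an exchangeable sample of size of order $N$, and ordinary conformal prediction can be run within it. For such pairs, only a logarithmic factor in $\alpha$ separates impossibility from asymptotically lossless calibration.

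\section{Inference for Many Missing Elements}

Let $T$ be a fixed nonempty set of test pairs, disjoint from $G$, and write $F=G\cup T$.

\subsection{Simultaneous Coverage}\label{sec-group}

For $e\in T$, define
\begin{align*}
N_e=N(F\setminus\{e\},e),\qquad\Lambda=\sum_{e\in T}\frac1{N_e}.
\end{align*}
The other test pairs count toward $N_e$, although they are not observed. Fix a minimizer $(A,B)$ for each $N_e$. The \emph{type} of $e$ is the triple $(|A|+1,|B|+1,4N_e)$ with each entry rounded up to a power of two. The number $L$ of types in $T$ is at most $\min\{|T|,2\log_2^3(4n)\}$.

\begin{theorem}[Simultaneous Coverage]\label{thm-group}
\begin{enumerate}
\item[(a)] Suppose that Assumption~\ref{as-1} holds, and let $\hat q_r$ be the $r$th largest score in $G$. Then
\begin{align*}
P(S_e\le\hat q_r\text{ for all }e\in T)\ge1-32r\Lambda .
\end{align*}
\item[(b)] Suppose that a method has simultaneous coverage at least $1-\alpha$ under every latent variable model. If its sets are almost surely bounded under one such model, then $\alpha\ge\Lambda/(512L)$.
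\end{enumerate}
\end{theorem}

The threshold is therefore $\Lambda$, up to a constant when the number of types is bounded and up to logarithms in general. It can be much smaller than a Bonferroni correction suggests. If $T$ consists of all $n-1$ pairs of a new node and everything else is observed, then $\Lambda=2/n$. The whole row can be covered at a level of order $1/n$, which is also the threshold for a single one of its entries.

\subsection{False Discovery Rate Control}\label{sec-fdr}

Now let $Y_f\in\{0,1\}$, and suppose that a prediction $\hat Y_f$ is available for every pair. We assume that $W=(\hat Y,Y)$ is jointly exchangeable and that $G\neq\emptyset$. A reported pair $e\in T$ is a false discovery if $Y_e=0$. Define
\begin{align*}
V(t)=\#\{f\in G:\hat Y_f\ge t,\ Y_f=0\},\qquad R(t)=\#\{e\in T:\hat Y_e\ge t\}.
\end{align*}
The standard approach applies BH \citep{bh1995} to the conformal $p$-values $p_e=(1+V(\hat Y_e))/(1+|G|)$ of \citet{jin2023}. It can fail even when almost every pair is observed.

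\begin{proposition}[Failure of Positive Dependence]\label{prop-bh}
Fix $m\ge2$ and $q\in(0,1)$. Let $T$ be a star with $m$ pairs, and let $G$ contain all other pairs. There is a latent variable model with $Y\equiv0$ under which BH at level $q$ satisfies
\begin{align*}
\liminf_{n\to\infty}\mathrm{FDR}\ge\min\{q\lfloor\log_2m\rfloor/8,\ 1/2\}.
\end{align*}
The same holds for the $p$-values $\#\{f:\hat Y_f\ge\hat Y_e\}/\binom n2$ of \citet{lunde2026}.
\end{proposition}

The latter $p$-values are superuniform, so positive regression dependence would imply $\mathrm{FDR}\le q$ \citep{by2001}. Taking $m\ge512$ and $q<1/2$ shows that this property fails in general. The example is a dyadic version of the worst-case construction of \citet{guorao2008}.

The failure is caused by candidate links that share a node. Because the predictions are known for all pairs, this effect can be measured. Let
\begin{align*}
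\Delta(t)=\max_{v,i\in[n]}\#\{j\in\partial_F(i)\setminus\{v\}:\hat Y_{vj}\ge t\},\qquad\delta(t)=4\Delta(t)+6 .
\end{align*}
Thus $\Delta(t)$ is the largest number of candidates that any node would have if it were placed in any row of $F$. Put $c=|T|/|G|$. Below, $t$ ranges over the values taken by $\hat Y$, and $\min\emptyset=\infty$. Given $\gamma>0$, define
\begin{align*}
\tau_+&=\min\{t:\ c(V(t)+\delta(t))\le\gamma(R(t)-\delta(t))\},\\
\tau_-&=\min\{t:\ c(V(t)-\delta(t))\le\gamma(R(t)+\delta(t))\}.
\end{align*}
If $\tau_+<\infty$ and
\begin{align}\label{eq-check}
c\,(V(\tau_-)+\delta(\tau_-))\le q\,R(\tau_+),
\end{align}
report $\widehat{\mathcal R}=\{e\in T:\hat Y_e\ge\tau_+\}$. Otherwise report nothing.

\begin{theorem}[FDR Control for Arbitrary Patterns]\label{thm-fdr}
Suppose that $G$ and $T$ are fixed, $W$ is jointly exchangeable, and $q\in(0,1)$.
\begin{enumerate}
\item[(a)] If $\gamma$ is independent of $W$, then the FDR of $\widehat{\mathcal R}$ is at most $q$.
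\item[(b)] Let $|T|\ge2$ and $0<\epsilon<1/3$, and draw $\gamma$ uniformly from $[(1-2\epsilon)q,(1-\epsilon)q]$. Fix any data for which BH at level $(1-3\epsilon)q$ reports a nonempty set. Let $t_0$ be the smallest prediction in that set, and put
\begin{align*}
\eta=\max(1,c/q)\,\max_{t\le t_0}\frac{\delta(t)}{R(t)} .
\end{align*}
Then $\widehat{\mathcal R}$ contains that set with probability at least $1-8\eta\log|T|/\epsilon^2$ over the draw of $\gamma$.
\end{enumerate}
\end{theorem}

Part (b) makes no distributional assumption, and $\eta$ is computed from the data. As an illustration, let $G$ and $T$ each contain a fixed fraction of all pairs, and let the predictions be independent across pairs. Chernoff's bound along a dyadic grid of tail probabilities gives $\delta(t)=O(R(t)/n+\log n)$, uniformly in $t$, with probability tending to one. For fixed $q$ and $\epsilon$, the discoveries of BH are then retained as soon as their number is of larger order than $\log^2n$. By comparison, BH applied to $p$-values calibrated within rows needs at least $|T|/(qn)\asymp n$ discoveries in order to report anything.

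\begin{remark}
Part (a) also allows a known mask $M$ that depends on the data, provided that $(W,M)$ is jointly exchangeable and only pairs with $M_e=1$ are tested. Set $\hat Y_f=-\infty$ when $M_f=0$, and let $t$ range over the finite values. The proof is unchanged.
\end{remark}

The proof of (a) is an e-value argument in the style of \citet{wang2022} and \citet{ren2024}. Bracketing a quantity that cannot be computed between two that can is also the idea of stable conformal prediction \citep{ndiaye2022,shao2023}. Here the bracket covers relabelings of four nodes.

\section{Discussion}

We have shown that finite-sample inference for exchangeable arrays requires no symmetry of the observation pattern, and that a cut formula measures what any given pattern can support.

Several gaps remain. The constants in \eqref{eq-main} have not been optimized, so Theorem~\ref{thm-exact} is the better tool in practice when a large dominated subgraph exists. The width bounds and the result for groups lose logarithmic factors. Our procedures need exchangeable scores, which excludes a matrix completion algorithm run directly on an irregular pattern, although Theorem~\ref{thm-lower} covers such algorithms. We have not treated test pairs that are missing because of a mechanism that depends on the data, for which \citet{lunde2026} give asymptotic results. Finally, it would be interesting to find the analogue of $N$ for arrays of order three and higher.

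\appendix
\section{Appendix}

We repeatedly use the following fact, which holds with or without ties.
\begin{quote}
$(\ast)$ In a finite family $(z_f)$, at most $r$ indices $f$ satisfy $\#\{f':z_{f'}\ge z_f\}\le r$.
\end{quote}
To see this, consider the index with the smallest value among those that satisfy the inequality.

For distinct $i,j\in I$, let $\sigma_{ij}$ exchange $k$ with $i$ and $l$ with $j$. The array $S'=S^{\sigma_{ij}}$ satisfies
\begin{align}\label{eq-swap}
S'_{ij}=S_e,\qquad S'_{iv}=S_{kv},\qquad S'_{jv}=S_{lv},\qquad S'_{vw}=S_{vw}
\end{align}
for distinct $v,w\in I\setminus\{i,j\}$.

\subsection{Proof of Theorem \ref{thm-rank}: The Rank Inequality}

The argument uses only that the scores lie in a totally ordered set. Let $\cE=\{\rk_G(e)\le r\}$. On $\cE$, at most $r-1$ pairs of $G$ have a score of at least $S_e$.

\paragraph{Step 1: Pivotal nodes.}
Let $z$ be a deterministic array. Call a value $t$ \emph{high} for $z$ if there is a set $Z\subseteq I$ with $|Z|\le2$ such that at most $r-1$ pairs $f\in G_0$ disjoint from $Z$ have $z_f\ge t$. Call $i\in I$ \emph{pivotal} for $z$ if, for some high $t$, at least $r+2$ pairs $f\in G_0$ containing $i$ have $z_f\ge t$.

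Every array has at most two pivotal nodes. Indeed, suppose there were three. Choose a witnessing value for each, let $t$ be the smallest of these, and let $Z$ be its set. One of the three nodes lies outside $Z$. It belongs to at least $r+2$ pairs with value at least $t$, and at most two of them meet $Z$. This leaves $r$ such pairs disjoint from $Z$, a contradiction.

\paragraph{Step 2: A random cut.}
Define
\begin{align*}
A&=\{i\in I:\ \#\{v\in\partial_{G_0}(i):S_{kv}\ge S_e\}\ge r+3\},\\
B&=\{j\in I:\ \#\{v\in\partial_{G_0}(j):S_{lv}\ge S_e\}\ge r+3\}.
\end{align*}
On $\cE$, the value $S_e$ is high for $S^{\sigma_{ij}}$, with $Z=\{i,j\}$. If also $i\in A$, then \eqref{eq-swap} shows that $i$ is pivotal for $S^{\sigma_{ij}}$, since only the neighbor $v=j$ can be lost from the count. Likewise, if $j\in B$, then $j$ is pivotal for $S^{\sigma_{ij}}$.

\paragraph{Step 3: Bounding the terms of $\Phi(A,B)$.}
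In each bound we use that the relabeled array has the same law as $S$.

\emph{(i) $E[\one_\cE|A|]\le2$ and $E[\one_\cE|B|]\le2$.}
On $\cE\cap\{i\in A\}$, the node $i$ is pivotal for the array obtained by exchanging only $k$ and $i$, with $t=S_e$ and $Z=\{i\}$. Hence
\begin{align*}
E[\one_\cE|A|]\le\sum_{i\in I}P(i\text{ is pivotal for }S)\le2 .
\end{align*}
The same argument applies to $B$.

\emph{(ii) $E[\one_\cE|A||B|]\le4$.}
For $i\ne j$, Step 2 gives
\begin{align*}
P(\cE,\ i\in A,\ j\in B)\le P(i\text{ and }j\text{ are pivotal for }S).
\end{align*}
By Step 1, these terms sum to at most $2$. By (i), so do the terms with $i=j$.

\emph{(iii) $aE[\one_\cE|A|]\le2r+2$ and $bE[\one_\cE|B|]\le2r+2$.}
Let $J=\partial_G(k)\subseteq I$, so that $a|A|$ counts the ordered pairs $(i,j)\in A\times J$. By (i), those with $i=j$ contribute at most $2$. For $i\ne j$, let $\mathcal F_{ij}$ be the set of arrays $z$ for which $i$ is pivotal and
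\begin{align*}
\#\{v\in J\setminus\{i\}:z_{iv}\ge z_{ij}\}\le r .
\end{align*}
On $\cE\cap\{i\in A\}$ we have $S^{\sigma_{ij}}\in\mathcal F_{ij}$. Indeed, $v=j$ contributes one to the count, and by \eqref{eq-swap} the other $v$ contribute at most $r-1$. By Step 1 and $(\ast)$, an array belongs to at most $2r$ of the sets $\mathcal F_{ij}$ with $j\in J$. Summing over $(i,j)$ proves the first bound, and the second is symmetric.

\emph{(iv) $E[\one_\cE\,u(A,B)]\le6r+8$.}
Let $\{i,j\}\in G_0$ and $S'=S^{\sigma_{ij}}$. On $\cE\cap\{i\notin A,\ j\notin B\}$, equation \eqref{eq-swap} gives
\begin{align*}
\#\{f\in G_0:S'_f\ge S'_{ij}\}\le1+(r-1)+2(r+2)=3r+4 .
\end{align*}
By $(\ast)$, at most $3r+4$ pairs of $G_0$ have this property in any one array. Each pair has two orderings, and summing over ordered pairs gives the bound.

\emph{(v) $(1+a+b)P(\cE)\le2r$.}
The $a+1$ scores $S_{kv}$, $v\in J\cup\{l\}$, are exchangeable. So $(\ast)$ gives $(a+1)P(\cE)\le r$. Similarly, $(b+1)P(\cE)\le r$.

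\paragraph{Step 4: Combining the bounds.}
Since $N\le\Phi(A,B)$ for every realization, \eqref{eq-expand} gives
\begin{align*}
N\,P(\cE)\le E[\one_\cE\Phi(A,B)]\le2r+4+2(2r+2)+4+(6r+8)=12r+20 .
\end{align*}
For the coverage statement, take $r=\lfloor\alpha N/32\rfloor$. If $r=0$, then $\widehat C_e=\mathbb R$. \qed

\subsection{Proofs of Theorem \ref{thm-lower}, Corollary \ref{cor-main} and Theorem \ref{thm-group}}

The lower bounds use contamination, an idea that goes back to \citet{bahadur1956}. Let $x_1,x_2\ge1$ and $D\ge x_1x_2$. Independently, color each node red with probability $1/(4x_1)$ and blue with probability $1/(4x_2)$, and leave it uncolored otherwise. Independently of the colors, declare each pair active with probability $x_1x_2/D$. Let $U=U(x_1,x_2,D)$ be the set of active pairs with one red and one blue node.

\begin{lemma}\label{lem-plant}
Suppose that $x_1\ge|A|+1$, $x_2\ge|B|+1$ and $D\ge x_1x_2+ax_1+bx_2+u(A,B)$ for some $A,B\subseteq I$. Then
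\begin{align*}
P(e\in U,\ U\cap G=\emptyset)\ge\frac1{64D}.
\end{align*}
\end{lemma}

\begin{proof}
With probability $1/(16D)$, the node $k$ is red, $l$ is blue and $e$ is active. Condition on this event. If $U$ meets $G$, then at least one of the following occurs:
\begin{itemize}
\item a node of $A$ is red, or a node of $B$ is blue;
\item one of the pairs counted by $u(A,B)$ lies in $U$;
\item a pair of $G$ containing $k$ or $l$ lies in $U$.
\end{itemize}
The conditional probabilities are at most $1/2$, $u(A,B)/(8D)$ and $(ax_1+bx_2)/(4D)$, respectively. Their sum is at most $3/4$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm-lower}.}
Let $(A,B)$ attain $N$, and take $x_1=|A|+1$, $x_2=|B|+1$ and $D=N$. Fix a latent variable model and $y\in\mathbb R$. Draw $U$ independently of the data and of the method's randomization. Set $Y'_f=y$ for $f\in U$ and $Y'_f=Y_f$ otherwise, and keep the covariates. This defines another latent variable model.

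On the event in Lemma~\ref{lem-plant}, the method receives the same input from $Y'$ as from $Y$, and $Y'_e=y$. Validity under the new model therefore gives $\alpha\ge P(y\notin\widehat C_e)/(64N)$, where the probability refers to the original model. The statement about length follows by integrating over $y$. \qed

\medskip\noindent\textit{Proof of Corollary \ref{cor-main}.}
By Theorem~\ref{thm-rank} with $r=1$, the bounded set $\{y:|y|\le\max_{f\in G}|Y_f|\}$ has miscoverage at most $32/N$. If $\widehat C_e$ is almost surely bounded, then $P(y\notin\widehat C_e)\to1$ as $y\to\infty$, and Theorem~\ref{thm-lower} gives $\alpha\ge1/(64N)$. This proves \eqref{eq-main}.

The upper bound for $\Pi$ is Theorem~\ref{thm-rank}. For the lower bound, take $S_f=\one(f\in U)$, with $U$ as in the preceding proof, and $t=1/(|G|+1)$. \qed

\medskip\noindent\textit{Proof of Theorem \ref{thm-group}.}
(a) Attach independent uniform variables to the scores and order the resulting array lexicographically. It remains jointly exchangeable and has no ties. If some test score exceeds $\hat q_r$, then the largest element $e$ of $T$ has rank at most $r$ relative to $F\setminus\{e\}$. By Theorem~\ref{thm-rank}, this has probability at most $32r/N_e$ for each $e$. Now sum over $e\in T$.

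(b) Let $T'$ consist of the test pairs of one type $(x_1,x_2,D)$. For each $e\in T'$, Lemma~\ref{lem-plant} applies to the pattern $F\setminus\{e\}$, because rounding at most quadruples $\Phi$ and $D\ge4N_e$. Since $D<8N_e$, we obtain
\begin{align*}
P(U\cap F=\{e\})\ge\frac1{512N_e}.
\end{align*}
These events are disjoint and involve the same $U$. Contaminating as in the proof of Theorem~\ref{thm-lower} gives
\begin{align*}
\alpha\ge\sum_{e\in T'}\frac{P(y\notin\widehat C_e)}{512N_e}.
\end{align*}
Let $y\to\infty$ and sum over the $L$ types. \qed

\subsection{Proofs of Propositions \ref{prop-sparse} and \ref{prop-efficiency} and Theorem \ref{thm-exact}}

A \emph{greedy pass} with integer capacities $(\lambda,\mu)$ scans the pairs of $G_0$ once. It accepts a pair, with an orientation from $i$ to $j$, whenever some orientation is available in which $i$ is the tail of fewer than $\lambda$ accepted pairs and $j$ is the head of fewer than $\mu$.

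Suppose that the pass accepts $m_0$ pairs. Let $A$ be the set of nodes that are tails of $\lambda$ accepted pairs, and $B$ the set of nodes that are heads of $\mu$. In each orientation of a rejected pair, the tail lies in $A$ or the head lies in $B$. Hence
\begin{align}\label{eq-greedy}
|A|\le m_0/\lambda,\qquad|B|\le m_0/\mu,\qquad u(A,B)\le m_0 .
\end{align}

\noindent\textit{Proof of Proposition \ref{prop-sparse}.}
If $a+b\ge D$, let $G'$ consist of $D$ pairs of $G$ that meet $e$. Then $N(G',e)=D+1$.

Suppose that $a+b<D$. For every power of two $\rho\ge1$ with $\rho\le D$ and $a\rho\le D$, run a pass with $\lambda=\lceil D/\rho\rceil$ and $\mu=\max(\rho,b)\le D$. If some pass accepts fewer than $6D$ pairs, then \eqref{eq-greedy} gives $|A|+1\le7\rho$ and $|B|+1\le7D/\mu$. Therefore
\begin{align*}
\Phi(A,B)\le49D+7D+7D+6D<70D,
\end{align*}
which is outcome (a).

Otherwise, let $G'$ consist of the first $6D$ pairs from each pass, together with all pairs of $G$ that meet $e$. Then $|G'|\le7D\log_2(2D)$. Suppose that some $A,B$ have $\Phi(A,B)\le D$ for the pattern $G'$. With $x_1=|A|+1$ and $x_2=|B|+1$, this implies $x_1\le D$, $ax_1\le D$ and $x_2\max(x_1,b)\le D$.

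Choose the power of two with $\rho\le x_1<2\rho$. It is one of those used above. Among the $6D$ pairs from its pass, at most $\lambda|A|\le(2D/\rho)(2\rho)=4D$ have their tail in $A$. Fewer than $\mu x_2\le D$ have their head in $B$. So $u(A,B)>D$ in $G'$, a contradiction. This gives outcome (b). \qed

\begin{lemma}\label{lem-two}
Let $(z_v)_{v\in I}$ be exchangeable binary variables, and let $J,J'\subseteq I$ be fixed sets with $|J'|\le|J|$. Put $Q=\sum_{v\in J}z_v$ and $Q'=\sum_{v\in J'}z_v$. Then $P(Q'>g(Q))\le1/m$.
\end{lemma}

\begin{proof}
By enlarging $J'$, we may assume that $|J'|=|J|$. Match $J'\setminus J$ with $J\setminus J'$. Condition on the unordered values within each matched couple and on all unmatched variables. Then $d=Q'-Q$ is a sum of independent random signs, and the number of signs is at most $Q+Q'=d+2Q$.

Put $\ell=\log m$. By Hoeffding's inequality, $d\le\sqrt{2\ell(d+2Q)}$ with probability at least $1-1/m$. On this event,
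\begin{align*}
d\le\ell+\sqrt{\ell^2+4\ell Q}\le2\ell+2\sqrt{\ell Q}.
\end{align*}
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm-exact}.}
We may assume that $\alpha\ge2/m$. Put $\alpha'=\alpha-2/m$. For $f\in H$, let $\mathcal A_f$ be the set of arrays $(S,M)$ for which $M_f=1$ and
\begin{align*}
\sum_{f'\in H}M_{f'}\one(S_{f'}\ge S_f)\le\alpha'\sum_{f'\in H}M_{f'} .
\end{align*}
By $(\ast)$ and exchangeability,
\begin{align}\label{eq-insample}
\sum_{f\in H}P((S,M)\in\mathcal A_f)\le\alpha'\,E\sum_{f\in H}M_f=\alpha' m\,P(M_e=1).
\end{align}

Fix $f=\{i,j\}\in H$, ordered as in the definition of domination. Define
\begin{align*}
Q'_k=\sum_{v\in\partial_H(i)\setminus\{j\}}M_{kv}\one(S_{kv}\ge S_e),\qquad
Q'_l=\sum_{v\in\partial_H(j)\setminus\{i\}}M_{lv}\one(S_{lv}\ge S_e).
\end{align*}
These sums have at most $a$ and $b$ terms. Given $M_e=1$, the variables $M_{kv}\one(S_{kv}\ge S_e)$, $v\in I$, are exchangeable, and so are their counterparts for $l$. By Lemma~\ref{lem-two}, the event
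\begin{align*}
\mathcal B_f=\{Q'_k\le g(Q_k),\ Q'_l\le g(Q_l)\}
\end{align*}
has conditional probability at least $1-2/m$.

Suppose that $M_e=1$, and relabel by $\sigma_{ij}$. By \eqref{eq-swap}, the sum on the left in the definition of $\mathcal A_f$ is at most $1+Q_H+Q'_k+Q'_l$, and the sum on the right is at least $\hat m$. So on $\{M_e=1,\ \Pi_e^H\le\alpha\}\cap\mathcal B_f$, the relabeled array lies in $\mathcal A_f$. Hence
\begin{align*}
P(M_e=1,\ \Pi_e^H\le\alpha)\le P((S,M)\in\mathcal A_f)+\frac2mP(M_e=1).
\end{align*}
Average over $f\in H$ and apply \eqref{eq-insample}. \qed

\medskip\noindent\textit{Proof of Proposition \ref{prop-efficiency}.}
(a) Run a greedy pass with capacities $(a+1,b+1)$. By \eqref{eq-expand} and \eqref{eq-greedy},
\begin{align*}
N\le1+a+b+3m_0+\frac{m_0^2}{(a+1)(b+1)} .
\end{align*}
Assign each node to one of two sides by a fair coin. Keep the accepted pairs whose tail is on the first side and whose head is on the second. The resulting graph is dominated, and its expected size is $m_0/4$. So some assignment gives $m\ge m_0/4$.

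(b) Let $H^+$ be $H$ together with the pairs of $G$ that meet $e$, and let $Q$ count the scores in $H^+$ that exceed $t$. We have $|H^+|=m+a+b=(1+o(1))m$. Each pair of $H^+$ meets at most $2(a+b+2)$ others, and scores on disjoint pairs are independent. Thus $EQ\le(1-\epsilon)\alpha|H^+|$ and
\begin{align*}
\mathrm{Var}(Q)\le|H^+|\{\alpha+2(a+b+2)K\alpha^2\}=o(\alpha^2m^2).
\end{align*}
By Chebyshev's inequality, $Q\le(1-\epsilon/2)\alpha m$ with probability tending to one. Also $\hat m\ge m-a-b$. For every $y$ with $s_e(y)>t$, we therefore have
\begin{align*}
\Pi_e^H\le\frac{1+Q+2\sqrt{2Q\log m}+4\log m}{m-a-b}+\frac2m .
\end{align*}
On the event above, the right side is at most $(1-\epsilon/2+o(1))\alpha$, which is eventually below $\alpha$. \qed

\subsection{Proofs for Section \ref{sec-fdr}: False Discovery Rate Control}

\noindent\textit{Proof of Proposition \ref{prop-bh}.}
Put $h=\lfloor\log_2m\rfloor$ and $\pi=\min(q/4,1/h)$. Independently, give each node the label $s\in\{1,\ldots,h\}$ with probability $\pi$ each, and the label $0$ otherwise. Given the labels, draw $Z_{ij}$ independently over ordered pairs. If $i$ has label $s\ge1$, then $Z_{ij}=h+1-s$ with probability $2^s/m$. In all other cases $Z_{ij}=0$. Set $\hat Y_{ij}=\max(Z_{ij},Z_{ji})$, regarded as an edge covariate. Then
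\begin{align*}
P(\hat Y_{12}\ge h+1-s)\le2\pi\sum_{s'=1}^s\frac{2^{s'}}m<\frac{q2^s}m .
\end{align*}
The fraction of pairs with $\hat Y_f\ge h+1-s$ has variance $O(1/n)$. So with probability tending to one, for every $s$, each test pair with $\hat Y_e\ge h+1-s$ has a $p$-value of at most $q2^s/m$. This holds for both versions of the $p$-values.

If the center of the star has label $s$, the number of such test pairs is at least a $\mathrm{Binomial}(m,2^s/m)$ variable. An integer mean of a binomial law is also a median \citep{kaas1980}. So there are at least $2^s$ such pairs with probability at least $1/2$, and BH then makes a discovery. All discoveries are false, which gives $\liminf\mathrm{FDR}\ge h\pi/2$. \qed

\medskip\noindent\textit{Proof of Theorem \ref{thm-fdr}(a).}
Condition on $\gamma$. Define
\begin{align*}
\tau(W)=\min\{t:cV(t)\le\gamma R(t)\},\qquad
w_f(W)=\frac{\one(Y_f=0,\ \hat Y_f\ge\tau(W))}{\max\{1,V(\tau(W))\}},
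\end{align*}
with $V(\infty)=0$. Then $\sum_{f\in G}w_f(W)\le1$.

Fix $e\in T$ and $f\in G$. Choose a permutation $\sigma$ that maps $f$ onto $e$ and fixes every node outside $Z=e\cup f$. Let $V^\sigma$ and $R^\sigma$ be the counts for $W^\sigma$. They may involve unobserved responses, but we only need to bound them.

Pairs disjoint from $Z$ are unchanged by $\sigma$. In either $W$ or $W^\sigma$, at most $4\Delta(t)$ pairs of $F$ with exactly one node in $Z$ have a prediction of at least $t$. At most six pairs lie inside $Z$. Hence
\begin{align*}
|V^\sigma(t)-V(t)|\le\delta(t),\qquad|R^\sigma(t)-R(t)|\le\delta(t).
\end{align*}
The set of values of $\hat Y$ is unchanged by relabeling. It follows that $\tau_-\le\tau(W^\sigma)\le\tau_+$.

When $\tau_+<\infty$, put $\bar V=V(\tau_-)+\delta(\tau_-)$, and otherwise put $\bar V=1$. In the first case, $V^\sigma(\tau(W^\sigma))\le V^\sigma(\tau_-)\le\bar V$. Since $W^\sigma_f=W_e$, in both cases we obtain
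\begin{align*}
\frac{\one(Y_e=0,\ \hat Y_e\ge\tau_+)}{\bar V}\le w_f(W^\sigma).
\end{align*}
The right side has the same expectation as $w_f(W)$. Averaging over $f\in G$ shows that the left side has expectation at most $1/|G|$.

Whenever something is reported, \eqref{eq-check} gives $1/|\widehat{\mathcal R}|\le q/(c\bar V)$. Therefore
\begin{align*}
\mathrm{FDR}\le\frac qc\sum_{e\in T}E\left[\frac{\one(Y_e=0,\ \hat Y_e\ge\tau_+)}{\bar V}\right]\le\frac{q|T|}{c|G|}=q .
\end{align*}
\qed

\medskip\noindent\textit{Proof of Theorem \ref{thm-fdr}(b).}
The bound is trivial if $\eta>\epsilon/6$, so assume that $\eta\le\epsilon/6$. Put $\gamma_0=(1-3\epsilon)q$ and $\kappa=2\eta q$. BH reports $\{e\in T:\hat Y_e\ge t_0\}$, and
\begin{align*}
\frac{V(t_0)}{|G|}\le\frac{1+V(t_0)}{1+|G|}\le\frac{\gamma_0R(t_0)}{|T|}.
\end{align*}
For $x\ge\gamma_0$, define $t(x)=\min\{t:cV(t)\le xR(t)\}$. The last display shows that $t(x)\le t_0$. Thus $\psi(x)=\log R(t(x))$ is nondecreasing and takes values in $[0,\log|T|]$.

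For $t\le t_0$, the definition of $\eta$ gives $c\delta(t)\le\eta qR(t)$ and $(c+\gamma)\delta(t)\le\kappa R(t)$. Also $\gamma-\kappa\ge\gamma_0$. Hence $t(\gamma-\kappa)$ satisfies the inequality that defines $\tau_+$, and so $\tau_-\le\tau_+\le t(\gamma-\kappa)\le t_0$. At $\tau_-$ we then have $cV(\tau_-)\le(\gamma+\kappa)R(\tau_-)$, which gives $t(\gamma+\kappa)\le\tau_-$. Consequently,
\begin{align*}
c\bar V\le(\gamma+\kappa+\eta q)R(\tau_-)\le(1-\epsilon/2)\,q\exp\{\psi(\gamma+\kappa)\},
\qquad R(\tau_+)\ge\exp\{\psi(\gamma-\kappa)\}.
\end{align*}
So \eqref{eq-check} holds whenever $\psi(\gamma+\kappa)-\psi(\gamma-\kappa)\le\epsilon/2$. In that case $\widehat{\mathcal R}$ contains the BH set, because $\tau_+\le t_0$.

Since $\psi$ is monotone with range of length at most $\log|T|$, the integral of $\psi(x+\kappa)-\psi(x-\kappa)$ over the support of $\gamma$ is at most $2\kappa\log|T|$. This support has length $\epsilon q$. By Markov's inequality, the probability of failure is at most
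\begin{align*}
\frac{2\kappa\log|T|}{\epsilon q}\cdot\frac2\epsilon=\frac{8\eta\log|T|}{\epsilon^2}.
\end{align*}
\qed

\end{document}
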